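\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{motivation}[theorem]{Motivation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\WD}{\mathsf{WD}}
\newcommand{\UWD}{\mathsf{UWD}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cT}{\mathcal{T}}
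\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\st}{st}

\title{Compositional Invariants of Wired Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An invariant of systems is compositional if its value on any network can be computed from finite-dimensional summaries of the parts. Steady states and periodic points of a fixed period are the standard examples. This paper determines what else is possible for finite discrete systems over the operad of wiring diagrams.

Our first main result is a classification. Up to replacing each system by a fixed number of copies of itself, the compositional invariants are exactly the counts of configurations definable in first-order logic with modular quantifiers, with coefficients that depend in an elementary way on the number of states. Our second main result is a converse to theorems of Spivak and Myers. An invariant that composes by matrix arithmetic, and does not vanish on identity maps, counts the occurrences of a single finite pattern, up to a multiplicative function of the number of states. Both results place no condition of definability or computability on the summaries. A consequence of the method is that no such summary can distinguish convergence from oscillation.

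We also prove Spivak's conjecture that the relational algebra has no non-trivial quotients, and we give corresponding results for propagators and for smooth open systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is a Compositional Invariant?}

Operads of wiring diagrams describe how open systems are assembled into larger ones \cite{rupel-spivak,spivak13,spivak15,vsl}. Yau \cite{yau} gave finite presentations of these operads and used them to describe four algebras: relations, propagators, discrete systems, and open dynamical systems.

One assembles systems in this way in the hope of also analyzing them in this way. A map out of an algebra of systems assigns a summary to each part, so that the summary of a network is determined by the summaries of its parts. The basic question is which such maps exist.

For the relational algebra, Spivak \cite[Conjecture 3.1.6]{spivak13} conjectured that there are only trivial ones. Yau verified a special case and posed the rest as a problem \cite[Section 11.3 and Chapter 14]{yau}. As we will see, that conjecture has a short proof. The situation for discrete systems is much richer, because non-trivial summaries do exist. Spivak \cite{spivak15} showed that steady states compose by matrix arithmetic, and Myers \cite{myers} extended this to all representable behaviors, such as trajectories and periodic orbits. To our knowledge no converse was known.

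\subsection{Purposes of this Paper}

A closed discrete system $F$ is a finite set with a self-map. Write $|F|$ for its number of states and $mF$ for the disjoint union of $m$ copies of it. Thus $mF$ is $F$ placed beside an idle register with $m$ states. We call a complex-valued invariant of closed systems \emph{compositional} if it can be computed from summaries consisting of finitely many numbers per interface, with polynomial rules for wiring them together. Summaries with finitely many possible values are a special case. Our results are of four kinds.

\begin{description}
\item[Classification] For every compositional invariant $\varphi$ there is an $m\geq1$ such that
\[
\varphi(mF)=\sum_{i=1}^k\chi_i(|F|)\cdot\#\psi_i(F)\qquad\text{for all }F.
\]
Here $\#\psi_i$ counts the tuples of states satisfying a first-order formula with modular quantifiers, and each matrix $(\chi_i(ab))_{a,b\geq1}$ has finite rank. Conversely, every such sum is compositional. The factor $m$ cannot be omitted in general, but it disappears for additive invariants and for invariants that ignore idle registers. In particular, a \emph{property} that ignores idle registers is compositional if and only if a single sentence of this logic defines it.

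\item[Matrix Arithmetic] Suppose $\varphi$ is non-zero on identity maps. Then $\varphi$ composes by tensor products and partial traces if and only if $\varphi(F)=\chi(|F|)\hom(Q,F)$ for a finite directed graph $Q$ and a completely multiplicative function $\chi$.

\item[Locality] Under a much weaker hypothesis, which involves only one-bit interfaces, an invariant sees nothing beyond neighborhoods of bounded radius in the state graph, again up to replication. So it cannot detect long attractors.

\item[The Other Three Algebras] A map out of the relational algebra is injective or constant. A map out of the propagator algebra is injective or has a finite time horizon. A finite-dimensional linear summary of smooth open systems cannot see the vector field.
\end{description}

Several earlier lines of work are close to ours or supply ideas used below.
\begin{enumerate}
\item Connection matrices were introduced by Freedman, Lov\'asz, and Schrijver \cite{fls} to characterize weighted counts of homomorphisms \emph{into} a fixed graph. Schrijver \cite{schrijver} replaced positivity by rank growth in that setting. Lov\'asz and Schrijver \cite{ls} characterized counts of homomorphisms \emph{from} a fixed graph using positivity. Section \ref{sec:matrix} is a rank-growth counterpart of the last result for dynamical systems.
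\item The easy direction of the classification is a form of the Feferman--Vaught theorem \cite{fv}, extended to modular quantifiers by Kotek and Makowsky \cite{km}. Labai and Makowsky \cite[Problem 2]{lm} asked whether, conversely, every property of finite rank under all product-like operations is definable in this logic. Corollary \ref{cor:exact}(3) gives a positive answer for replication-invariant properties of one unary function.
\item Exchanging subtrees that agree to a fixed depth is the guarded swap of Benedikt and Segoufin \cite{bs}, who used it to characterize first-order tree languages. The new point in Lemma \ref{lem:swap} is that feedback forces invariance under such swaps. We also use syntactic algebras \cite{reutenauer} and a linear version of forest algebras \cite{bw}.
\item Attractors of products and cascades can be described in terms of their factors \cite{ckklw,kw}. Those descriptions use data of unbounded size, so they do not conflict with our results.
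\end{enumerate}

\subsection{Section Summaries and References for the Main Results}

Section \ref{sec:setting} contains the definitions and the easy direction. Section \ref{sec:locality} proves locality. Section \ref{sec:robust} shows that a compositional invariant, suitably normalized, also respects a larger family of operations. Sections \ref{sec:matrix} and \ref{sec:classification} use this to prove the two main results. Section \ref{sec:other} treats the other algebras and can be read on its own.

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Algebra & Kind of summary & Reference\\ \hline
discrete systems & finite-dimensional & Theorem \ref{thm:main}, Corollary \ref{cor:exact}\\
discrete systems & matrix arithmetic & Theorem \ref{thm:matrix}\\
discrete systems & finitely testable & Theorem \ref{thm:locality}\\
relations & arbitrary & Theorem \ref{thm:spivak}\\
propagators & arbitrary & Proposition \ref{prop:propagator}\\
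open dynamical systems & finite-dimensional linear & Proposition \ref{prop:ods}\\ \hline
\end{tabular}
\end{center}

\section{Discrete Systems and Their Invariants}\label{sec:setting}

The purpose of this section is to define compositional invariants and to exhibit a large supply of them.

\subsection{Connection Matrices}

Until Section \ref{sec:other}, wires carry non-empty finite sets, and systems are considered up to isomorphism. We write $[n]=\{1,\dots,n\}$.

\begin{definition}
Suppose $A$ and $B$ are non-empty finite sets.
\begin{enumerate}
\item An \emph{$(A,B)$-system} $S$ consists of a non-empty finite state set $T$, an output function $o_S:T\to B$, and an update function $u_S:A\times T\to T$. We write $|S|=|T|$.
\item A \emph{closed system} $F=(T,f)$ is a non-empty finite set with a map $f:T\to T$. Disjoint unions and products are written $F+G$ and $F\times G$. The identity map on $m$ states is $I_m$, so $mF=I_m\times F$.
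\item Suppose $S$ is an $(A,B)$-system and $E$ is a $(B,A)$-system. Their \emph{loop} $\lp SE$ is the closed system
\[
(x,y)\longmapsto\bigl(u_S(o_E(y),x),\;u_E(o_S(x),y)\bigr).
\]
\end{enumerate}
\end{definition}

\begin{center}
\begin{tikzpicture}[scale=.8]
\draw[ultra thick] (0,0) rectangle (1,1); \node at (.5,.5) {$S$};
\draw[ultra thick] (3,0) rectangle (4,1); \node at (3.5,.5) {$E$};
\draw[->,thick] (1,.5) -- node[below]{$B$} (3,.5);
\draw[->,thick,rounded corners] (4,.5) -- (4.6,.5) -- (4.6,1.5) -- node[below]{$A$} (-.6,1.5) -- (-.6,.5) -- (0,.5);
\end{tikzpicture}
\end{center}

These systems form an algebra $\DS$ over the operad $\WD_\bullet$ of wiring diagrams without delay nodes \cite{spivak15}, \cite[Section 6.5]{yau}. The state set of a composite is the product of the state sets of the parts. At each step every part is updated, with each input wire reading the current output of its supplier. The closed systems form the entry $\DS(\varnothing)$.

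\begin{definition}
An \emph{invariant} is a function $\varphi:\DS(\varnothing)\to\bC$. Write $\rk_n(\varphi)$ for the rank of the matrix $\bigl(\varphi\lp SE\bigr)$, where $S$ and $E$ range over $([n],[n])$-systems. We say that $\varphi$:
\begin{enumerate}
\item is \emph{compositional} if every $\rk_n(\varphi)$ is finite;
\item has \emph{polynomial rank} if $\rk_n(\varphi)$ is bounded by a polynomial in $n$;
\item is \emph{additive} if $\varphi(F+G)=\varphi(F)+\varphi(G)$;
\item is \emph{intensive} if $\varphi(mF)=\varphi(F)$ for all $m\geq1$.
\end{enumerate}
\end{definition}

The matrix for any two alphabets of size at most $n$ is a submatrix of the one for $[n]$. Conditions (1) and (2) are preserved by sums and products of invariants. The next observation justifies the terminology.

\begin{proposition}\label{prop:summary}
For an invariant $\varphi$ the following statements are equivalent.
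\begin{enumerate}
\item $\varphi$ is compositional.
\item There is a map of $\WD_\bullet$-algebras $h:\DS\to V$ such that the entries of $V$ are finite-dimensional complex vector spaces, its structure maps are multilinear, and $\varphi(F)$ is a linear function of $h(F)$.
\item There is such a map in which the entries of $V$ are subsets of finite-dimensional complex vector spaces, its structure maps are polynomial, and $\varphi(F)$ is a polynomial function of $h(F)$.
\end{enumerate}
In particular, any invariant that factors through an algebra with finite entries is compositional.
\end{proposition}

\begin{proof}
Clearly (2) implies (3). Under (3), $\varphi\lp SE$ is a fixed polynomial in $h(S)$ and $h(E)$. Each monomial contributes rank at most one, so (1) holds.

Assume (1). For a box $X$, let $V_X$ be the vector space with basis $\DS(X)$, modulo the common kernel of the functionals $S\mapsto\varphi(\zeta(S,S_2,\dots,S_k))$. Here $\zeta$ ranges over wiring diagrams with empty output box, and the $S_i$ are arbitrary systems. By operadic associativity and equivariance, the structure maps descend to $V$.

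It remains to bound the dimension. Let $A$ and $B$ be the input and output sets of $X$. The systems $S_2,\dots,S_k$ together form one system $E$ with input set $B$. Each state of $E$ determines a function $\alpha\in A^B$ giving the input of $S$ in terms of the output of $S$. Take $\alpha$ as the output of $E$. Then $\zeta(S,S_2,\dots,S_k)=\lp{S^\sharp}E$, where $S^\sharp$ is the $(A^B,B)$-system with update $(\alpha,x)\mapsto u_S(\alpha(o_S(x)),x)$. So the functionals span a finite-dimensional space.
\end{proof}

\subsection{Definable Invariants}

\begin{definition}\
\begin{enumerate}
\item A \emph{formula} is built from the atoms $x=y$ and $f(x)=y$ using Boolean connectives, $\exists x$, and the quantifiers ``the number of $x$ such that \dots\ is congruent to $j$ modulo $q$.''
\item A \emph{counting term} in the variables $\bar x$ is a complex linear combination of functions $(F,\bar x)\mapsto\#\{\bar y:F\models\psi(\bar x,\bar y)\}$. Either tuple may be empty. A function with values in a finite-dimensional space is a counting term if its coordinates are.
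\item A \emph{size function} is a function $\chi$ on the positive integers such that the matrix $(\chi(ab))$ has finite rank. Examples are $n^s$, $\log n$, and all completely multiplicative functions.
\item An invariant is \emph{definable} if it is a finite sum $\sum\chi_i(|F|)\,\#\psi_i(F)$. Here the $\chi_i$ are size functions, and $\#\psi_i$ counts all tuples satisfying $\psi_i$.
\end{enumerate}
\end{definition}

Counting terms include the indicator functions of formulas. They are closed under sums, products, and summation over a variable.

\begin{lemma}\label{lem:finite-valued}
If a counting term takes only finitely many values, then each of its level sets is defined by a formula.
\end{lemma}

\begin{proof}
Its coefficients generate a free abelian group $\Lambda\subseteq\bC$ of finite rank, which contains its values. Choose $q$ such that these values are distinct in $\Lambda/q\Lambda$. The value is then determined by the residues modulo $q$ of the counts involved. Tuples can be counted modulo $q$ one coordinate at a time.
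\end{proof}

\begin{proposition}[cf.\ \cite{fv,km}]\label{prop:easy}
Every definable invariant is compositional.
\end{proposition}

\begin{proof}
Since $|\lp SE|=|S||E|$, it suffices to treat $\#\psi$. Fix $n$. We claim that the pairs $(S,\bar x)$ and the pairs $(E,\bar y)$ can each be divided into finitely many blocks, so that the truth of $\psi$ in $\lp SE$ at the states $(x_i,y_i)$ depends only on the two blocks.

For atoms, record the outputs $o_S(x_i)$ and the truth values of $x_i=x_j$ and $u_S(a,x_i)=x_j$, and likewise for $E$. For connectives, take common refinements. For a quantifier, the number of witnesses is $\sum n_\alpha n'_\beta$. The sum is over the pairs of blocks on which the quantified formula holds, and $n_\alpha$ and $n'_\beta$ count the extensions of $\bar x$ and $\bar y$ into those blocks. It suffices to record which of these numbers vanish and their residues modulo $q$. This proves the claim.

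Counting whole tuples in the same way writes $\#\psi\lp SE$ as a finite sum $\sum n_\alpha(S)n'_\beta(E)$.
\end{proof}

\begin{example}\label{ex:exceptions}
The number of fixed points of $f^k$ is definable, as are the number of states with no preimage and the property of being bijective. The next two examples show why replication must enter the converse.
\begin{enumerate}
\item Suppose $\varphi(F)=0$ unless $|F|$ is prime, and that $\varphi$ is otherwise \emph{arbitrary}. Then $\varphi\lp SE=0$ unless $S$ or $E$ has one state. There are finitely many such rows and columns, so $\varphi$ is compositional. Here $\varphi(4F)=0$.
\item Let $\varphi(F)$ be the sign of $f$ if $f$ is bijective, and $0$ otherwise. Order the states of $S$ and of $E$, and order $\lp SE$ lexicographically. The previous proof allows the extra atom $x<y$. Counting inversions modulo $2$ shows that $\varphi$ is compositional. Here $\varphi(2F)$ records only bijectivity.
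\end{enumerate}
\end{example}

\section{Locality}\label{sec:locality}

The purpose of this section is to show that a compositional invariant sees only a bounded distance in the state graph. The following weaker hypothesis is enough.

\begin{definition}
A function $\varphi$ from $\DS(\varnothing)$ to any set is \emph{finitely testable} if there are finitely many $(\{0,1\},\{0,1\})$-systems, called \emph{tests}, with the following property. If $\varphi\lp SE=\varphi\lp{S'}E$ for every test $E$, then the same holds for every $(\{0,1\},\{0,1\})$-system $E$.
\end{definition}

Any finite list of compositional invariants is finitely testable, since finitely many columns span each of their matrices.

\begin{assumption}
In this section $\varphi$ is finitely testable, and its tests have at most $N$ states. Put $L=N!$ and $r=2L-1$. Write $F\approx G$ if $\varphi(mF)=\varphi(mG)$ for all multiples $m$ of some positive integer. This is an equivalence relation, and $MF\approx MG$ implies $F\approx G$.
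\end{assumption}

\subsection{Swaps}

\begin{motivation}
Consider two parallel tracks with two crossovers, $L$ steps apart, each operated by the input bit. A small environment soon becomes periodic with period dividing $L$. It operates both crossovers or neither, and so it never notices them. A square wave of period $2L$ operates exactly one.
\end{motivation}

\begin{lemma}\label{lem:swap}
Suppose $x_0$ and $x_1$ are states of $F=(T,f)$ such that:
\begin{itemize}
\item the sets $f^{-j}(x_i)$, for $0\leq j\leq r$ and $i\in\{0,1\}$, are pairwise disjoint;
\item the two rooted trees formed by these sets are isomorphic.
\end{itemize}
Let $F'$ be obtained by exchanging the successors of $x_0$ and $x_1$. Then $F\approx F'$.
\end{lemma}

We call such an exchange a \emph{swap}.

\begin{proof}
Put $\Lambda_j=f^{-j}\{x_0,x_1\}$ and $\Lambda=\bigcup_{j\leq r}\Lambda_j$. The tree isomorphism gives an involution $\theta$ of $\Lambda$. It preserves each $\Lambda_j$, exchanges $x_0$ and $x_1$, and commutes with $f$ on $\Lambda\setminus\Lambda_0$. Note that a state in $\Lambda_0$ or outside $\Lambda$ is sent into $\Lambda_r$ or outside $\Lambda$.

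Define systems $S$ and $S'$ with state set $T$. Both have output $1$ on $\Lambda$ and $0$ elsewhere. Their updates are
\[
u_S(a,x)=f(x),\qquad
u_{S'}(a,x)=\begin{cases}f(\theta^ax)&\text{if }x\in\Lambda_0\cup\Lambda_L,\\ f(x)&\text{otherwise.}\end{cases}
\]

Suppose $E$ is a test. Write $o=o_E$ and $v=u_E(1,-)$, and define in $\bZ/2$
\[
\delta_j(y)=\begin{cases}o(v^jy)&\text{if }0\leq j<L,\\ o(v^jy)+o(v^{j-L}y)&\text{if }L\leq j\leq r.\end{cases}
\]
The state $v^{L-1}y$ is periodic under $v$ with period dividing $L$, so $\delta_r=0$. For $j\geq1$ we have $\delta_j(y)=\delta_{j-1}(vy)$, except that $\delta_L(y)=\delta_{L-1}(vy)+o(y)$. Also $\delta_0(y)=o(y)$. Consider the bijection that sends $(x,y)$ to $(\theta^{\delta_j(y)}x,y)$ for $x\in\Lambda_j$ and fixes all other states. The identities just listed say that it conjugates $\lp{S'}E$ to $\lp SE$. Hence, for every $k$, the systems $kS$ and $kS'$ agree on all tests, and therefore on all environments.

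Now let $E$ have state set $\bZ/2L$. It adds its input to its state $c$, and it outputs $1$ exactly when $L\leq c<2L$. In both loops, the quantity equal to $c+j+1$ on $\Lambda_j$ and to $c$ outside $\Lambda$ is conserved. Each loop thus splits into $2L$ sheets with state set $T$.

Every sheet of $\lp SE$ is $F$. In a sheet of $\lp{S'}E$, the values of $c$ on $\Lambda_0$ and $\Lambda_L$ differ by $L$, so $\theta$ is applied on exactly one of these two levels. If that level is $\Lambda_0$, the sheet is $F'$. If it is $\Lambda_L$, the sheet is conjugate to $F'$ by the map that is $\theta$ on $\Lambda_0\cup\dots\cup\Lambda_{L-1}$ and the identity elsewhere. Therefore $\varphi(2LkF)=\varphi(2LkF')$ for all $k$.
\end{proof}

\subsection{The Census}

\begin{definition}\label{def:census}
Let $\cT_0$ be a one-element set, and let $\cT_{j+1}$ be the set of finite multisets over $\cT_j$. So $\cT_j$ consists of the rooted trees of depth at most $j$, and there are truncation maps $\cT_{j+1}\to\cT_j$. Elements of $\cT_r$ are called \emph{labels}, and elements of $\cT_{r+1}$ are called \emph{stars}. Suppose $F$ is a closed system.
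\begin{enumerate}
\item A cycle is \emph{short} if its length is at most $r+1$, and \emph{long} otherwise. A state is \emph{free} if it is not on a short cycle. Preimages of free states are free.
\item For a free state $x$, the sets $f^{-j}(x)$ with $j\leq r+1$ are disjoint and form a tree. Its truncation to depth $r$ is the label $b(x)$.
\item For any state $x$, the star $\st(x)$ is the multiset of labels of its free preimages. If $x$ is free, then $\st(x)$ truncates to $b(x)$.
\item The \emph{pieces} of $F$ are of two kinds. Each free state contributes its star. Each short cycle contributes the cyclic sequence of the stars of its states.
\item The \emph{census} $\cen(F)$ is the formal sum of the pieces of $F$.
\end{enumerate}
\end{definition}

The census is additive and determines $|F|$. It is also \emph{balanced}: for each label $b$, the number of star pieces truncating to $b$ equals the number of times $b$ occurs as a member of a star, in pieces of either kind.

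\begin{remark}\label{rk:nominal}
Labels can be verified one step at a time. Suppose each free state $x$ is given a nominal label, and that the multiset of nominal labels of the preimages of $x$ always truncates to the nominal label of $x$. Then the nominal labels are the true ones. Indeed, they agree to depth $j$ for every $j\leq r$, by induction on $j$.
\end{remark}

Suppose $w$ is a balanced sum of pieces with non-negative integer coefficients. Form a set $T$ with one \emph{free point} for each star piece and one short cycle for each cycle piece. Each point has a nominal star, and each free point has a nominal label. A \emph{matching} is a map $\mu$ from the free points to $T$ such that the labels in $\mu^{-1}(x)$ form the nominal star of $x$, for every $x$. Matchings exist because $w$ is balanced. Any two differ by a label-preserving permutation of the free points.

Fix $M\geq r+2$. Given matchings $\mu_i$ for $i\in\bZ/M$, define a system $H(\mu_\bullet)$ on $T\times\bZ/M$. It sends $(x,i)$ to $(\mu_ix,i+1)$ if $x$ is a free point. Otherwise it advances $x$ along its cycle and keeps $i$.

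\begin{lemma}\label{lem:assembly}
We have $\cen H(\mu_\bullet)=Mw$.
\end{lemma}

\begin{proof}
A cycle lying over the free points has length divisible by $M$, so it is long. The free states are therefore those over the free points. By Remark \ref{rk:nominal}, their labels, and hence all stars, are the nominal ones.
\end{proof}

\begin{theorem}\label{thm:locality}
Suppose $\varphi$ is finitely testable, with $r$ as above. If $\cen(F)=\cen(G)$, then $\varphi(mF)=\varphi(mG)$ for some $m\geq1$.
\end{theorem}

\begin{proof}
Apply the construction to the common census. The systems $F$ and $G$ are given by two matchings $\mu$ and $\mu'$ on the same set $T$.

In any $H(\mu_\bullet)$, composing one $\mu_i$ with a transposition of two free points with equal labels is a swap. Indeed, the $j$th preimages of the two states lie in layer $i-j$, so the required sets are disjoint, and the two trees are given by the common label. It follows that $H(\mu,\dots,\mu)\approx H(\mu',\dots,\mu')$.

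It remains to show that $H(\mu,\dots,\mu)\approx MF$, and likewise for $G$. We treat one component of $F$ at a time.
\begin{itemize}
\item Suppose its cycle is short. Let $d(x)$ be the time that $x$ needs to reach the cycle. Then $i+d(x)$ is conserved, so over this component we already have $M$ copies of it.
\item Suppose its cycle is long. Choose a state $z$ on the cycle, and let $d(x)$ be the time that $x$ needs to reach $z$. Then $i+d(x)$ changes only on leaving $z$. So we have $M$ copies of the component, with the successors of the copies of $z$ permuted. Whatever this permutation is, the depth-$r$ trees of the copies of $z$ are disjoint and isomorphic, since the cycle is long. Swaps therefore reduce the permutation to the identity.
\end{itemize}
Hence $MF\approx MG$, and so $F\approx G$.
\end{proof}

\begin{corollary}\label{cor:attractors}
Suppose $\varphi$ is finitely testable and $\epsilon>0$. There are closed systems $F$ and $G$ with $|F|=|G|$ and $\varphi(F)=\varphi(G)$ such that:
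\begin{itemize}
\item every orbit of $F$ ends at a fixed point;
\item all but an $\epsilon$-fraction of the states of $G$ lie on cycles of length greater than $1/\epsilon$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $P_k$ be a path of $k$ states leading into a fixed point, and let $C_n$ be an $n$-cycle. For $n>r+1$, the systems $P_{r+1+n}$ and $P_{r+1}+C_n$ have the same census. Take $n$ large and replicate.
\end{proof}

So the number of attractors, the largest period, and global convergence are not compositional. Nor can they be recovered from any finite list of compositional invariants.

\section{Robust Invariants}\label{sec:robust}

Wiring always produces a full product of state sets. The purpose of this section is to gain the freedom to discard states, which will make disjoint unions and grafting available.

\subsection{Removing the Dependence on Size}

\begin{lemma}\label{lem:intensive}
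Suppose $\varphi$ is compositional. There are an integer $m\geq1$, size functions $\chi_j$, and intensive compositional invariants $\varphi_j$ such that $\varphi(mF)=\sum_j\chi_j(|F|)\varphi_j(F)$. If $\varphi$ has polynomial rank, then so do the $\varphi_j$.
\end{lemma}

\begin{proof}
Put $(R_nw)(F)=w(nF)$, so $R_aR_b=R_{ab}$. The span $U$ of the $R_n\varphi$ has dimension at most $\rk_1(\varphi)$. Since $n\lp SE=\lp{nS}E$, its elements inherit the rank hypothesis on $\varphi$.

Choose $m$ such that $U'=R_mU$ has least dimension. Then every $R_n$ is invertible on $U'$. The matrix entries of $R_n$ and $R_n^{-1}$ on $U'$ are size functions of $n$. For a basis $\{w_j\}$ of $U'$, define
\[
\varphi_j(F)=\bigl(R_{|F|}^{-1}w_j\bigr)(F).
\]
Each $\varphi_j$ is intensive. It is a combination of the $w_i$ with size functions as coefficients, so it satisfies the rank hypothesis. Finally, write $R_nR_m\varphi=\sum_j\chi_j(n)w_j$, apply $R_n^{-1}$, and evaluate at a system with $n$ states.
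\end{proof}

\subsection{Guarded Loops}

\begin{definition}
Suppose $\Gamma\subseteq[n]\times[n]$, and $S$ and $E$ are $([n],[n])$-systems. If the set of states $(x,y)$ with $(o_S(x),o_E(y))\in\Gamma$ is non-empty and is mapped into itself by $\lp SE$, the resulting closed system is the \emph{guarded loop} $\lp SE_\Gamma$.

An invariant $P$ is \emph{robust} if for every $n$ there is a $d(n)$ with the following property. For each $\Gamma$ there are vectors $\alpha(S),\beta(E)\in\bC^{d(n)}$ such that $P\lp SE_\Gamma=\alpha(S)\cdot\beta(E)$ whenever the guarded loop is defined. If $d(n)$ can be taken polynomial in $n$, we call $P$ \emph{polynomially robust}.
\end{definition}

Both classes are closed under sums and products, and both contain the constants and $F\mapsto|F|$.

\begin{lemma}\label{lem:fill}
Fix $\Gamma\subseteq[n]^2$. Suppose $G=\lp SE_\Gamma$, that $Y$ is a closed system, and that $s\geq|S|$ and $t\geq|E|$. There are $([n+1],[n+1])$-systems $S'$, depending only on $(S,Y,s)$, and $E'$, depending only on $(E,t)$, such that
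\[
\lp{S'}{E'}=|Y|\,G+(st-|G|)\,Y.
\]
\end{lemma}

\begin{proof}
Pad $S$ and $E$ to $s$ and $t$ states with new states of output $n+1$. Give $S$ an extra register holding a state of $Y$. Each side knows both outputs, so it knows whether the pair lies in $\Gamma$. If it does, both sides update as before and the register is unchanged. If it does not, only the register moves, according to $Y$.
\end{proof}

For the next result we use a classical differencing argument from the theory of functional equations.

\begin{lemma}\label{lem:poly}
Suppose $g:\bQ\cap[0,1]\to\bC$. Consider the matrix $\bigl(g(c+\lambda x)\bigr)$, with rows $x\in\bQ\cap[0,1]$ and columns the rational pairs $(\lambda,c)$ with $0<\lambda<1$ and $0\leq c\leq1-\lambda$. If it has rank at most $D$, then on $\bQ\cap(0,1)$ the function $g$ is a polynomial of degree less than $D$.
\end{lemma}

\begin{proof}
There is a relation $\sum_{i=0}^Da_i\,g(c+\lambda x_i)=0$ with distinct $x_i$ and $a_0\neq0$. For $i\geq1$, take the difference along the shift
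\[
(\lambda,c)\longmapsto(\lambda+h_i,\;c-h_ix_i),\qquad h_i=h/(x_0-x_i).
\]
This kills the $i$th term and acts on the zeroth term as the difference operator $\Delta_h$. Applying all $D$ differences gives $\Delta_h^Dg(c+\lambda x_0)=0$, provided that the shifted pairs are admissible.

Fix a small rational $\delta>0$. For $z\in[\delta,1-\delta]$ take $\lambda=\delta/2$ and $c=z-\lambda x_0$. These pairs stay a positive distance from the boundary of the admissible region. So $\Delta_h^Dg(z)=0$ for all such rational $z$ and all rational $h$ below a bound depending only on $\delta$. Hence $g$ is a polynomial of degree less than $D$ on $\frac1k\bZ\cap[\delta,1-\delta]$ for all large $k$. Passing to common refinements shows that the polynomial depends on neither $k$ nor $\delta$.
\end{proof}

From now on it is convenient to admit the empty system as a summand.

\begin{proposition}\label{prop:robust}
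Suppose $\varphi\neq0$ is intensive and compositional. Put $D=\rk_2(\varphi)$, $P(F)=|F|^D\varphi(F)$, and $P(\varnothing)=0$.
\begin{enumerate}
\item For all $F$ and $G$, the function $k\mapsto P(G+kF)$ on the integers $k\geq1$ is a polynomial of degree at most $D$.
\item $P$ is robust. It is polynomially robust if $\varphi$ has polynomial rank.
\end{enumerate}
\end{proposition}

\begin{proof}
In the rational vector space with basis the connected systems, put $[F]=F/|F|$. These vectors form a set closed under rational convex combinations. Since $\varphi$ is intensive, it is a function on this set. Lemma \ref{lem:fill} gives, for $G=\lp SE_\Gamma$,
\begin{equation}\label{eq:fill}
\varphi\Bigl(\tfrac{|G|}{st}[G]+\bigl(1-\tfrac{|G|}{st}\bigr)[Y]\Bigr)=\alpha(S,Y,s)\cdot\beta(E,t),
\end{equation}
with vectors of length $\rk_{n+1}(\varphi)$.

Take $n=s=1$, let $S$ have one state, and let $E$ be a multiple of a given system $G$. Varying that multiple and $t$, we see that the matrix
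\begin{equation}\label{eq:mix}
\Bigl(\varphi\bigl(\lambda[G]+(1-\lambda)[Y]\bigr)\Bigr),\qquad\text{rows }Y,\quad\text{columns }(\lambda,G),\quad\lambda\in\bQ\cap(0,1),
\end{equation}
has rank at most $D$. For $g(x)=\varphi(x[G]+(1-x)[Y])$, the matrix of Lemma \ref{lem:poly} is a submatrix of \eqref{eq:mix}. So on the open interval $g$ agrees with a polynomial
\[
p_{Y,G}(\lambda)=\sum_{j=0}^Dc_j(Y,G)\lambda^j.
\]
Statement (1) follows by clearing denominators. It is trivial if $F$ or $G$ is empty.

Fix $Y$. For $t=|E|$ and $s>|S|$, equation \eqref{eq:fill} reads
\[
\sum_jc_j(Y,G)\,|G|^j\,|E|^{-j}s^{-j}=\alpha(S,Y,s)\cdot\beta(E,|E|).
\]
Use $s=|S|+1,\dots,|S|+D+1$. The inverse of the resulting Vandermonde matrix depends only on $S$. Therefore $G\mapsto|G|^jc_j(Y,G)$ is robust, with $d(n)=\rk_{n+1}(\varphi)$. It follows that $G\mapsto p_{Y,G}(0)$ and $G\mapsto|G|^Dp_{Y,G}(1)$ are robust.

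The function $g$ may jump at the endpoints, so one more step is needed to recover $\varphi$. Put $K(Y,G)=p_{Y,G}(0)=p_{G,Y}(1)$. By interpolation, each column of $K$ is a combination of columns of \eqref{eq:mix}. So $K$ has finite rank, and there is a finite expansion $K(Y,G)=\sum a_{ij}K(Y,G_i)K(Y_j,G)$. Since $K(G,G)=\varphi(G)$, we obtain
\[
P(G)=\sum a_{ij}\cdot|G|^Dp_{G_i,G}(1)\cdot p_{Y_j,G}(0).
\]
This proves (2), including the polynomial case.
\end{proof}

\section{Matrix Arithmetic}\label{sec:matrix}

The purpose of this section is to prove the converse of the theorems of Spivak and Myers.

Suppose $Q$ is a finite directed graph, possibly with loops, with $\kappa(Q)$ components. Write $\hom(Q,F)$ for the number of ways to assign states $x_i$ to its vertices so that $f(x_i)=x_j$ for every edge $i\to j$. A loop counts steady states, and a $k$-cycle counts the fixed points of $f^k$. The \emph{density} $\hom(Q,F)/|F|^{\kappa(Q)}$ is intensive, and it is multiplicative under products of systems.

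\begin{proposition}\label{prop:densities}
Every intensive invariant of polynomial rank is a finite linear combination of densities.
\end{proposition}

\begin{proof}
Let $\varphi\neq0$ be such an invariant, with $P$ as in Proposition \ref{prop:robust}. Fix $N$, and regard $P$ as a function of the $N$ coordinates $f(1),\dots,f(N)$ of a map $f:[N]\to[N]$. Let $Z$ be the span of all functions obtained from $P$ by freezing some of the coordinates.

We first bound $\dim Z$. Suppose $g$ is a partial self-map of $[N]$ and $f$ is a total one. Let $S$ have states $x\in[N]$ and output $(x,g(x))$, with a special symbol where $g$ is undefined. Let $E$ have states $y\in[N]$ and output $(y,f(y))$. Use the guard $x=y$. On the guard, both sides move to $g(x)$ if it is defined and to $f(y)$ otherwise. The guarded loop is $f$ overwritten by $g$. The alphabets have size at most $N^2+N$, so there are integers $C$ and $c$, independent of $N$, with $\dim Z\leq CN^c$.

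Next we use the Efron--Stein decomposition \cite{es}. The space of functions of $N$ coordinates is the direct sum of the spaces $W_J$, for $J\subseteq[N]$. Here $W_J$ consists of the functions that depend only on the coordinates in $J$ and have mean zero in each of them. The space $Z$ is closed under freezing a coordinate, hence under averaging over it, and hence under the projections onto the $W_J$.

Suppose $P$ has a non-zero component in some $W_J$ with $|J|>c$. Freezing all but $c+1$ of its coordinates at suitable values gives a non-zero element of $Z\cap W_{J'}$ with $|J'|=c+1$. Since $P$ is invariant under conjugation by the symmetric group $\Sigma_N$, so is $Z$. Therefore $Z$ meets $W_{J'}$ non-trivially for every $J'$ of that size, and $\dim Z\geq\binom N{c+1}$. This is impossible for large $N$.

So for large $N$, the function $P$ is a combination of products of at most $c$ indicators $[f(i)=j]$. The average of such a product over $\Sigma_N$ is a multiple of the number of injective homomorphisms from a graph with at most $c$ edges and no isolated vertices. By M\"obius inversion, that number is a combination of homomorphism counts from graphs of the same kind.

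Thus there is a fixed finite set of densities whose span contains $\varphi$ on $N$-state systems, for every large $N$. Any finite family of systems can be replicated to a common large size without changing $\varphi$ or the densities. So $\varphi$ lies in that span on every finite family. Linear independence of finitely many functions is always witnessed on a finite set, so $\varphi$ lies in the span globally.
\end{proof}

\begin{definition}
An invariant $\varphi$ \emph{obeys matrix arithmetic} if there are finite-dimensional spaces $V(A)$, one for each wire type $A$, and linear maps
\[
h(S):\bigotimes_{\text{input wires}}V(A)\longrightarrow\bigotimes_{\text{output wires}}V(B),
\]
one for each open system $S$, such that:
\begin{itemize}
\item name changes relabel the tensor factors;
\item parallel composites go to tensor products;
\item feeding an output wire back to an input wire goes to the partial trace;
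\item $h=\varphi$ on closed systems.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:matrix}
Suppose $\varphi(I_n)\neq0$ for all $n\geq1$. The following statements are equivalent.
\begin{enumerate}
\item $\varphi$ obeys matrix arithmetic.
\item $\varphi$ has polynomial rank, and $\varphi(F\times G)=\varphi(F)\varphi(G)$.
\item $\varphi(F)=\chi(|F|)\hom(Q,F)$ for a finite directed graph $Q$ and a completely multiplicative function $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Multiplicativity is immediate. For $k$ binary wires in each direction, $\varphi\lp SE=\operatorname{tr}(h(E)h(S))$. So $\rk_{2^k}(\varphi)\leq(\dim V(\{0,1\}))^{2k}$, which gives (2).

Assume (2). The function $n\mapsto\varphi(I_n)$ is completely multiplicative and never zero. So $\varphi(F)/\varphi(I_{|F|})$ is intensive, multiplicative, and of polynomial rank. By Proposition \ref{prop:densities} it is a combination of densities. Distinct homomorphisms from a monoid to the multiplicative monoid of $\bC$ are linearly independent. So it is equal to a single density, which gives (3).

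Assume (3). The following construction is that of \cite{spivak15,myers}. Let $V(A)$ have as basis the functions from the edges of $Q$ to $A$. Define the $(b,a)$-entry of $h(S)$ to be $\chi(|S|)$ times the number of assignments $(x_i)$ of states to vertices such that
\[
o_S(x_i)=b(e)\quad\text{and}\quad u_S(a(e),x_i)=x_j\qquad\text{for every edge }e:i\to j.
\]
Assignments in a parallel composite are pairs of assignments. A partial trace forces the input on the looped wire to equal the current output on that wire, which is the definition of feedback. So (1) holds.
\end{proof}

\section{Classification of Compositional Invariants}\label{sec:classification}

The purpose of this section is to prove the converse of Proposition \ref{prop:easy}. Locality alone does not give it, because a census has infinitely many coordinates when in-degrees are unbounded.

\subsection{Reduction to Faces}

\begin{definition}
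A \emph{face} is a class $\fF$ of closed systems, containing $\varnothing$, such that $F+G\in\fF$ if and only if $F,G\in\fF$. A \emph{local pair} consists of a face $\fF$ and an invariant $\ell$ such that:
\begin{itemize}
\item $\ell$ is additive on $\fF$ and zero outside it;
\item the indicator $\one_\fF$ and $\ell$ are robust;
\item for some $r\geq1$, both depend only on the census of Definition \ref{def:census}.
\end{itemize}
\end{definition}

For instance, the bijective systems form a face.

\begin{lemma}\label{lem:faces}
The invariant $P$ of Proposition \ref{prop:robust} is a finite linear combination of products $\one_\fF\,\ell_1\cdots\ell_k$ with $k\geq0$, in which $(\fF,0)$ and each $(\fF,\ell_i)$ are local pairs.
\end{lemma}

\begin{proof}
Adjoin a fixed state $*$ to each of $F$ and $G$, and guard by the condition that exactly one side is at $*$. The guarded loop is $F+G$, so the matrix $(P(F+G))$ has finite rank. Similarly each translate $F\mapsto P(F+G)$ is robust. To see this, adjoin $*$ to $S$ and $G$ to $E$, give the new states a new output, and add the new pair of outputs to the guard.

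Let $\fB$ be the monoid algebra of closed systems under $+$, modulo the common kernel of these translates. It is a finite-dimensional commutative algebra. Write $e(F)\in\fB$ for the class of $F$, so $e(F+G)=e(F)e(G)$. The translates span the dual of $\fB$, so the coordinates of $e$ are robust. By Theorem \ref{thm:locality}, the intensive invariant $\varphi$ depends only on the census. Hence so do $P$, its translates, and $e$.

Proposition \ref{prop:robust}(1) says that $e(F)(e(F)-1)^{D+1}=0$. Write $\fB$ as a product of local algebras, and let $e_i$ be the components of $e$. In a local algebra one of $e_i(F)$ and $e_i(F)-1$ is a unit. So $e_i(F)$ is zero or unipotent.

Therefore $\fF_i=\{F:e_i(F)\neq0\}$ is a face, and its indicator is the residue of $e_i$. On $\fF_i$ the function $\log e_i$ is additive and is a fixed polynomial in $e_i$. So each coordinate of $\one_{\fF_i}\log e_i$ forms a local pair with $\fF_i$. Finally $e_i=\one_{\fF_i}\exp(\log e_i)$, where the series is finite, and $P$ is a linear function of $e$.
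\end{proof}

\begin{assumption}
In the next three subsections, $(\fF,\ell)$ is a local pair with radius $r$.
\end{assumption}

\subsection{The Forest Algebra}

A \emph{forest} is a finite, possibly empty, disjoint union of rooted trees. Adding a common root to a forest $t$ gives a tree $t^+$. A \emph{context} $c$ is a closed system with a marked state. The system $c[t]$ is obtained by sending each root of $t$ to the marked state and every other node to its parent.

For $w\in\{\one_\fF,\ell\}$, the matrix
\begin{equation}\label{eq:graft}
\bigl(w(c[kt])\bigr),\qquad\text{rows }t,\quad\text{columns }(c,k),\quad k\geq1,
\end{equation}
has finite rank. Indeed, let $S$ have states $t\amalg\{*\}$ and let $E$ have states $[k]\amalg c$. Use the guard $(t\times[k])\amalg(\{*\}\times c)$. The system $S$ announces whether it is at a root, at another node, or at $*$. It moves toward the root, from a root to $*$, and then stays there. The system $E$ announces whether it is in $[k]$ or in $c$. In $[k]$ it waits until $S$ announces a root and then moves to the marked state. In $c$ it follows $c$. The guarded loop is $c[kt]$.

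Let $\fA$ be the monoid algebra of forests under disjoint union, modulo the common kernel of the functionals $t\mapsto w(c[t])$. This kernel is an ideal and is preserved by $t\mapsto t^+$, since $c[t'+{-}]$ and $c[({-})^+]$ are again contexts. So $\fA$ is a finite-dimensional commutative algebra. Write $\varepsilon(t)\in\fA$ for the class of $t$. Then $\varepsilon(t+t')=\varepsilon(t)\varepsilon(t')$, and $\varepsilon(t^+)$ and $\ell(c[t])$ are linear functions of $\varepsilon(t)$.

\begin{lemma}\label{lem:product}
Suppose $a(y)$ is an $\fA$-valued counting term whose values are all classes of forests, and $\psi(x,y)$ is a formula. Then $\prod_{y:\psi(x,y)}a(y)$ is a counting term in $x$.
\end{lemma}

\begin{proof}
We work in one local factor of $\fA$. Let $\lambda$ be its residue map, and choose $p$ such that the $p$th power of its maximal ideal is zero. The functional $\lambda$ is a combination of the functionals $w(c[{-}])$. By \eqref{eq:graft}, the functions $t\mapsto\lambda(\varepsilon(kt))=\lambda(\varepsilon(t))^k$ span a finite-dimensional space. So $\lambda\circ\varepsilon$ satisfies a non-zero polynomial equation and takes finitely many values. These values are closed under multiplication, so each is zero or a root of unity.

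By Lemma \ref{lem:finite-valued}, each condition $\lambda(a(y))=\zeta$ is given by a formula. We may therefore split the product and assume that $\psi$ implies this condition. Let $n(x)$ be the number of factors.

If $\zeta\neq0$, the product is $\zeta^{n(x)}\exp\sum_y\log(a(y)/\zeta)$. Both series may be truncated at degree $p$, and $\zeta^{n(x)}$ is determined by modular quantifiers. If $\zeta=0$, the product vanishes when $n(x)\geq p$. When $n(x)=k<p$, it is $1/k!$ times the sum of $a(y_1)\cdots a(y_k)$ over all tuples of distinct witnesses. In both cases we have a counting term.
\end{proof}

\subsection{Faces are Definable}

Call two forests \emph{equivalent} if $\one_\fF(c[{-}])$ agrees on them for every context $c$. A matrix of zeros and ones with finite rank has finitely many distinct rows. So the equivalence classes form a finite commutative monoid, say with $\kappa$ elements. Choose $p\geq1$ such that $2pt$ is equivalent to $pt$ for all $t$, and choose a multiple $q$ of $p$ with $q>2p\kappa$.

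\begin{definition}
Call two non-negative integers \emph{similar} if they are equal, or if both are at least $q$ and they are congruent modulo $q$. There is one \emph{type} in $\cT_0$. Two elements of $\cT_{j+1}$ have the same type if, for each type in $\cT_j$, they have similar numbers of members of that type. The type of a cycle piece is its cyclic sequence of star types. The type $\tau(x)$ of a free state is the type of its label. A type of piece is \emph{allowed} if it occurs in a member of $\fF$.
\end{definition}

There are finitely many types, and formulas can express them. Similarity is compatible with addition, so truncation is well defined on types. Remark \ref{rk:nominal} therefore holds for types as well, with the same proof.

\begin{proposition}\label{prop:face}
A closed system belongs to $\fF$ if and only if all its pieces have allowed types. In particular, $\fF$ is defined by a sentence.
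\end{proposition}

\begin{proof}
We first show that every piece of allowed type occurs in a member of $\fF$. Consider the following move and its inverse: at a node of a piece with at least $q$ isomorphic subtrees, add $q$ more copies. Working from the leaves toward the root, inverse moves reduce all multiplicities below $2q$. By induction on depth, two pieces of the same type reduce to the same piece. So it suffices to show that these moves preserve occurrence in $\fF$.

Suppose the piece occurs in $F\in\fF$, and that its node $z$ has at least $q$ free preimages whose subtrees within the piece are isomorphic. At most one of these preimages is periodic. Each of the others is the root of a finite tree of $F$, and at least $2p$ of those trees are equivalent. We may therefore delete $p$ of them, or add $p$ copies of one of them, without leaving $\fF$. No cycle changes, and the piece changes only in the multiplicity at $z$. Repeating this $q/p$ times performs the move or its inverse, and the multiplicity is at least $q$ throughout.

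Now suppose all pieces of $F$ have allowed types. Taking a disjoint union of witnesses gives $F_0\in\fF$ with $\cen(F_0)-\cen(F)\geq0$. This difference is balanced. By Lemma \ref{lem:assembly}, which holds for any radius, $M$ times it is the census of a possibly empty system $H$. Then $MF+H$ has the same census as $MF_0\in\fF$. So $MF+H\in\fF$, and hence $F\in\fF$. The other implication holds by definition.
\end{proof}

\subsection{Additive Invariants on a Face}

\begin{motivation}
By locality, $\ell$ is a sum of weights of pieces. We want to compute each weight by building a system of bounded depth around the piece and applying Lemma \ref{lem:product}. The difficulty is that this system must remain in $\fF$. If $\fF$ consists of the bijections, for example, cycles cannot be cut open. Fortunately, the cycles that cannot be cut open are recognized by a formula.
\end{motivation}

A state is \emph{transient} if it is not periodic. A type $\tau$ of labels is \emph{transient} if it is the type of a transient state in a member of $\fF$. For each such $\tau$, fix a system $c_\tau[t_\tau]\in\fF$ in which $t_\tau$ is a tree whose root has type $\tau$.

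A forest is \emph{admissible} if the stars of all its nodes have allowed types. If $t$ is an admissible tree whose root has transient type $\tau$, then $c_\tau[t]\in\fF$. This follows from Remark \ref{rk:nominal} for types and Proposition \ref{prop:face}.

A state is \emph{plain} if it is free and has transient type. This condition is given by a formula.

\begin{lemma}\label{lem:plain}
In a member of $\fF$, the states that are not plain form a union of cycles. Consequently, preimages of plain states are plain.
\end{lemma}

\begin{proof}
Transient states are plain, and states on short cycles are not. Suppose a long cycle of $F\in\fF$ contains a state $x$ of transient type $\tau$. In $F+c_\tau[t_\tau]$, exchange the successors of $x$ and of the root of $t_\tau$. The short cycles are unchanged, and by Remark \ref{rk:nominal} so are all types. Thus the new system lies in $\fF$. The states of the old cycle are now transient, so their types are transient.
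\end{proof}

We call the cycles of non-plain states \emph{visible}.

\begin{proposition}\label{prop:additive}
The invariant $\ell$ is a counting term.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:face}, it suffices to find a counting term that agrees with $\ell$ on $\fF$.

\smallskip\noindent\emph{Step 1: Weights.}
On $\fF$, the invariant $\ell$ is additive and depends only on the census. So it defines a homomorphism on the group generated by these censuses. Since $\bC$ is divisible, this extends to the free abelian group on all pieces. We obtain a weight $\omega$ on pieces such that $\ell(F)$ is the total weight of the pieces of $F$, for $F\in\fF$. For a forest $t$, write $\omega(t)$ for the total weight of the stars of its nodes.

Suppose $t$ is an admissible tree whose root has label $b$ of transient type $\tau$. The pieces of $c_\tau[t]$ contributed by the states of $c_\tau$ depend only on $b$. Call their total weight $\nu(b)$, so that $\ell(c_\tau[t])=\omega(t)+\nu(b)$. Put $\nu=0$ on all other labels.

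Now alter the weights. To each star piece add $\nu$ of its truncation. From each piece subtract $\nu$ of every member of its stars. Censuses are balanced, so total weights of closed systems are unchanged. On a tree the corrections telescope to $\nu(b)$. With the new weights,
\begin{equation}\label{eq:normal}
\omega(t)=\ell(c_\tau[t])
\end{equation}
for every admissible tree of transient type $\tau$. For fixed $\tau$, the right side is linear in $\varepsilon(t)$.

\smallskip\noindent\emph{Step 2: Plain states.}
Put $t_0(x)=t_{\tau(x)}$ if $x$ is plain, and let $t_0(x)$ be a single node otherwise. Define
\[
\sigma_j(x)=\sum_{y\text{ plain},\,f(y)=x}t_j(y),\qquad t_{j+1}(x)=\sigma_j(x)^+,\qquad\sigma(x)=\sigma_r(x).
\]
By Lemma \ref{lem:product} and induction, $\varepsilon(t_j(x))$ and $\varepsilon(\sigma_j(x))$ are counting terms.

Suppose $F\in\fF$ and $x$ is plain. By Lemma \ref{lem:plain} and induction, $t_j(x)$ is admissible, its root has type $\tau(x)$, and it agrees to depth $j$ with the tree of preimages of $x$, for $j\leq r+1$. By \eqref{eq:normal}, $\omega(t_j(x))$ is given by a counting term. Summing over plain preimages, so is $\omega(\sigma(x))$, for every state $x$. For plain $x$, the root of $t_{r+1}(x)$ has star $\st(x)$. Hence its weight
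\[
\omega(\st(x))=\omega(t_{r+1}(x))-\omega(\sigma(x))
\]
is given by a counting term. Summation over $x$ accounts for all plain states.

\smallskip\noindent\emph{Step 3: Visible cycles of a fixed length.}
Let $Z(\sigma_1,\dots,\sigma_n)$ be the $n$-cycle with the forests $\sigma_i$ attached in order. Let $R(\sigma_1,\dots,\sigma_n)$ be the total weight of the pieces contributed by the cycle itself. If this system is in $\fF$, then
\begin{equation}\label{eq:cycle}
R(\sigma_1,\dots,\sigma_n)=\ell\bigl(Z(\sigma_1,\dots,\sigma_n)\bigr)-\sum_i\omega(\sigma_i).
\end{equation}
Fixing all arguments of $Z$ but one gives a context. So, for fixed $n$, the first term on the right is a multilinear function of the $\varepsilon(\sigma_i)$.

Suppose $x_1\mapsto\dots\mapsto x_n\mapsto x_1$ is a visible cycle of $F\in\fF$, and put $\sigma_i=\sigma(x_i)$. These forests are admissible, and their roots have the same labels as the transient preimages of the $x_i$. So $Z(\sigma_1,\dots,\sigma_n)$ has the same pieces on its cycle as $F$ does, and it lies in $\fF$. By \eqref{eq:cycle}, the weight of the cycle is a counting term in $x_1$. Sum over the non-plain states of period $n$ and divide by $n$. We use this for each $n\leq2r+2$.

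\smallskip\noindent\emph{Step 4: Longer visible cycles.}
Keep this notation, with indices modulo $n>2r+2$. On any long cycle, the star at position $j$ is determined by the forests at positions $j-r,\dots,j$. Write its weight as $\gamma(\sigma_{j-r},\dots,\sigma_j)$.

The \emph{shape} of a forest is the type of the multiset of its root labels. The shape of $\sigma(x)$ can be expressed by formulas. Fix one admissible forest of each shape that has one, and write $\sigma^0$ for the chosen forest with the shape of $\sigma$. If $Z(\sigma_1,\dots,\sigma_n)\in\fF$, then replacing its forests by admissible ones of the same shapes keeps it in $\fF$. This again follows from Remark \ref{rk:nominal} and Proposition \ref{prop:face}.

Let $\gamma_{j,k}$ be $\gamma(\sigma_{j-r},\dots,\sigma_j)$ with each of the last $k$ arguments $\sigma$ replaced by $\sigma^0$. Telescoping in $k$ and reindexing, the weight of the cycle is
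\[
\sum_j\gamma_{j,0}=\sum_i\bigl(\gamma_{i,r+1}+\delta_i\bigr),\qquad\text{where}\quad
\delta_i=\sum_{k=0}^r\bigl(\gamma_{i+k,k}-\gamma_{i+k,k+1}\bigr).
\]
The number $\gamma_{i,r+1}$ depends only on $r+1$ consecutive shapes. The number $\delta_i$ is the amount by which $R$ drops when $\sigma_i$ is replaced by $\sigma_i^0$, in \emph{any} cycle of length greater than $2r+2$ that carries the consecutive forests
\begin{equation}\label{eq:window}
\sigma_{i-r},\dots,\sigma_i,\ \sigma^0_{i+1},\dots,\sigma^0_{i+r}.
\end{equation}

Only finitely many sequences of $2r+1$ shapes occur along such visible cycles in members of $\fF$. For each of them, fix one system $Z\in\fF$ from Step 3 in which it occurs, with cycle length greater than $2r+2$. Substitute the forests \eqref{eq:window} into that fixed system. The result lies in $\fF$, both before and after $\sigma_i$ is replaced. By \eqref{eq:cycle}, $\delta_i$ is a polynomial in $\varepsilon(\sigma_{i-r}),\dots,\varepsilon(\sigma_i)$ and $\omega(\sigma_i)$, and this polynomial depends only on the sequence of shapes.

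The state $x_{i-1}$ is the unique non-plain preimage of $x_i$. So $x_{i-r},\dots,x_{i+r}$ are defined from $x_i$ by formulas, and $\gamma_{i,r+1}+\delta_i$ is a counting term in $x_i$. Summing it over the non-plain states that do not have period at most $2r+2$ accounts for all remaining pieces.
\end{proof}

\subsection{The Classification Theorem}

\begin{theorem}\label{thm:main}
Every definable invariant is compositional. Conversely, suppose $\varphi$ is compositional. Then there are an integer $m\geq1$, size functions $\chi_i$, and formulas $\psi_i$ such that
\[
\varphi(mF)=\sum_{i=1}^k\chi_i(|F|)\,\#\psi_i(F)
\]
for every closed system $F$. If $\varphi$ has polynomial rank, then each $\#\psi_i$ can be taken to be $\hom(Q_i,-)$ for a finite directed graph $Q_i$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:easy}. For the converse, products of size functions are size functions, so by Lemma \ref{lem:intensive} we may assume that $\varphi$ is intensive and non-zero. By Lemma \ref{lem:faces} and Propositions \ref{prop:face} and \ref{prop:additive}, the invariant $P(F)=|F|^D\varphi(F)$ is a counting term. Since $n^{-D}$ is a size function, $\varphi$ is definable. The last statement follows from Lemma \ref{lem:intensive} and Proposition \ref{prop:densities}.
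\end{proof}

In the following three cases no replication is needed.

\begin{corollary}\label{cor:exact}\
\begin{enumerate}
\item An intensive invariant is compositional if and only if it is a counting term divided by a power of $|F|$.
\item An additive invariant is compositional if and only if it is a counting term.
\item Suppose a property of closed systems holds for $F$ exactly when it holds for $mF$, for all $m\geq 1$. Then its indicator is compositional if and only if the property is defined by a first-order sentence with modular quantifiers.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{prop:easy}, and necessity in (1) was shown in the previous proof.

For (2), apply Lemma \ref{lem:fill} with $Y=I_1$, $s=|S|$, and $t=|E|$. For $G=\lp SE_\Gamma$ it gives
\[
\varphi(G)=\varphi\lp{S'}{E'}-(|S||E|-|G|)\,\varphi(I_1),
\]
so $\varphi$ is robust. It depends only on the census by Theorem \ref{thm:locality}. Apply Proposition \ref{prop:additive} to the face of all systems.

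For (3), let $\varphi$ be the indicator, and consider the finitely many faces in Lemma \ref{lem:faces}. Suppose $F$ and $G$ belong to exactly the same ones. Then $P(aF+bG)$ is a polynomial $p(a,b)$ on all non-zero pairs of non-negative integers. Since $\varphi$ takes values in $\{0,1\}$, we have $p\cdot\bigl(p-(a|F|+b|G|)^D\bigr)=0$. One factor vanishes identically, so $\varphi(F)=\varphi(G)$. The property is therefore a Boolean combination of these faces, and Proposition \ref{prop:face} applies.
\end{proof}

\section{Spivak's Conjecture and the Other Algebras}\label{sec:other}

The purpose of this section is to treat the remaining three algebras in \cite{yau}. The arguments are short, because in each of them a single environment can isolate a single value.

For a set $A$, the relational algebra over the operad $\UWD$ of undirected wiring diagrams has as its entry $\Rel_A(X)$ the set of subsets of $A^X$. A diagram acts by imposing all the given relations on its cables and projecting to the output box \cite[Section 11.2]{yau}.

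\begin{theorem}[Spivak's Conjecture]\label{thm:spivak}
Suppose $A$ is any set and $h:\Rel_A\to V$ is a map of $\UWD$-algebras. Then either every component of $h$ is injective, or every component is constant. So every quotient of $\Rel_A$ is $\Rel_A$ itself or the terminal algebra.
\end{theorem}

\begin{proof}
Suppose $h(R)=h(R')$ with $R\neq R'$ in $\Rel_A(X)$. We may assume that there is an $a\in R\setminus R'$. For any $Y$, consider the diagram with input boxes $(X,X,Y)$, output box $Y$, and cables $X\amalg Y$, with the evident soldering. It sends $(R_1,R_2,W)$ to $W$ if $R_1\cap R_2\neq\varnothing$, and to $\varnothing$ otherwise. Applying it to $(R,\{a\},W)$ and to $(R',\{a\},W)$ gives $h(W)=h(\varnothing)$ for every $W\in\Rel_A(Y)$.
\end{proof}

\begin{remark}
In \cite[Section 11.3]{yau} the alternatives are stated as ``$h$ is an isomorphism'' and ``$V$ is terminal.'' That version needs $h$ to be surjective, as the diagonal $\Rel_A\to\Rel_A\times\Rel_A$ shows. For surjective $h$ it is the last sentence of Theorem \ref{thm:spivak}.
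\end{remark}

An element of the propagator algebra $\mathsf P$ is a rule that computes the output at each time $n\geq0$ from the inputs at earlier times \cite{rupel-spivak}, \cite[Section 6.3]{yau}. Its wires carry pointed sets.

\begin{proposition}\label{prop:propagator}
Suppose $h:\mathsf P\to V$ is a map of $\WD$-algebras that is not injective. Then there is a $k$ such that $h(p)=h(p')$ whenever $p$ and $p'$ have the same box and agree, on all inputs, up to time $k+1$.
\end{proposition}

\begin{proof}
Suppose $h(f)=h(g)$, where $f$ and $g$ differ at time $k$ on some input. Place before them a source that emits this input. Place after them a monitor that outputs $0$ up to time $k$, and afterwards reports whether the value it received at time $k$ differed from that of $f$. This shows that $h$ identifies the signals $000\cdots$ and $0^{k+1}111\cdots$.

Now take a propagator with the box of $p$ and one extra input bit. It gives the output of $p'$ if it has received a $1$ at an earlier time, and the output of $p$ otherwise. Supplying it with the two signals yields $p$ and $p'$, respectively.
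\end{proof}

In the algebra $\mathsf G$ of open dynamical systems over the operad $\WD_0$ of strict wiring diagrams, a closed system is a manifold $M$ with a vector field $\xi$ \cite{vsl}, \cite[Section 6.7]{yau}.

\begin{proposition}\label{prop:ods}
Suppose $h:\mathsf G\to V$ is a map of $\WD_0$-algebras, where $V$ has finite-dimensional entries and multilinear structure maps. Then $h(M,\xi)$ does not depend on $\xi$.
\end{proposition}

\begin{proof}
Let $c_a$ be the one-point system with no input and constant output $a\in\mathbb R$. By finite dimensionality, $h(c_j)=\sum_{0\leq i<j}\lambda_ih(c_i)$ for some integer $j\geq0$. Connect these sources to the system on $M$ with input $a$ and vector field $\xi+p(a)(\xi'-\xi)$. Taking $p=0$ gives $h(M,\xi)=\sum\lambda_ih(M,\xi)$. Taking a polynomial $p$ with $p(j)=1$ and $p(i)=0$ for $0\leq i<j$ gives $h(M,\xi')=\sum\lambda_ih(M,\xi)$.
\end{proof}

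\section{Problems}

The results above leave the following questions open.

\begin{problem}
Describe the information that is lost on replication. Example \ref{ex:exceptions} gives two kinds of it.
\end{problem}

\begin{problem}
Decide whether Theorem \ref{thm:matrix} holds for non-zero invariants that vanish on some $I_n$.
\end{problem}

\begin{problem}
Find the analogues of Theorems \ref{thm:matrix} and \ref{thm:main} for non-deterministic and stochastic systems, whose representable behaviors are studied in \cite{lmrs}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{bs} M. Benedikt and L. Segoufin, Regular tree languages definable in FO and in $\mathrm{FO}_{mod}$, ACM Trans. Comput. Log. 11 (2009).

\bibitem{bw} M. Boja\'nczyk and I. Walukiewicz, Forest algebras, in: Logic and Automata: History and Perspectives, Amsterdam Univ. Press, 2008.

\bibitem{ckklw} D. Carranza, C. Kapulkin, N. Kershaw, R. Laubenbacher, and M. Wheeler, Categorical foundations of discrete dynamical systems, arXiv:2506.05190.

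\bibitem{es} B. Efron and C. Stein, The jackknife estimate of variance, Ann. Statist. 9 (1981), 586--596.

\bibitem{fv} S. Feferman and R.L. Vaught, The first order properties of products of algebraic systems, Fund. Math. 47 (1959), 57--103.

\bibitem{fls} M. Freedman, L. Lov\'asz, and A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, J. Amer. Math. Soc. 20 (2007), 37--51.

\bibitem{kw} W.D. Kalies and T. Wehbe, Compositionality of global dynamics in product and skew-product systems, arXiv:2606.30925.

\bibitem{km} T. Kotek and J.A. Makowsky, Connection matrices and the definability of graph parameters, Log. Methods Comput. Sci. 10 (2014), arXiv:1308.3654.

\bibitem{lm} N. Labai and J.A. Makowsky, Logics of finite Hankel rank, arXiv:1512.02507.

\bibitem{ls} L. Lov\'asz and A. Schrijver, Dual graph homomorphism functions, J. Combin. Theory Ser. A 117 (2010), 216--222.

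\bibitem{lmrs} O. Lynch, D.J. Myers, E.F. Rischel, and S. Staton, Clock systems for stochastic and non-deterministic categorical systems theories, arXiv:2603.29573.

\bibitem{myers} D.J. Myers, Double categories of open dynamical systems (extended abstract), arXiv:2005.05956.

\bibitem{reutenauer} C. Reutenauer, S\'eries formelles et alg\`ebres syntactiques, J. Algebra 66 (1980), 448--483.

\bibitem{rupel-spivak} D. Rupel and D.I. Spivak, The operad of temporal wiring diagrams: formalizing a graphical language for discrete-time processes, arXiv:1307.6894.

\bibitem{schrijver} A. Schrijver, Characterizing partition functions of the spin model by rank growth, Indag. Math. 24 (2013), 1018--1023.

\bibitem{spivak13} D.I. Spivak, The operad of wiring diagrams: formalizing a graphical language for databases, recursion, and plug-and-play circuits, arXiv:1305.0297.

\bibitem{spivak15} D.I. Spivak, The steady states of coupled dynamical systems compose according to matrix arithmetic, arXiv:1512.00802.

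\bibitem{vsl} D. Vagner, D.I. Spivak, and E. Lerman, Algebras of open dynamical systems on the operad of wiring diagrams, Theory Appl. Categ. 30 (2015), 1793--1822.

\bibitem{yau} D. Yau, Operads of Wiring Diagrams, Lecture Notes in Math. 2192, Springer, 2018.

\end{thebibliography}

\end{document}
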